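\documentclass[notitlepage,10pt]{article}
\usepackage{amssymb,amsmath,enumitem}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\S{{\mathbb S}}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\Q{{\mathcal Q}}
\def\V{{\mathcal V}}
\def\HH{\hat{H}^{1}}
\def\Proof{\noindent\textit{Proof. }}
\def\qed{$~\square$\goodbreak \medskip}

\title{Sharp existence conditions for volume-constrained\\
minimizers of capillarity functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We minimize the sum of the area and of a $K$-weighted volume among parametric spheres in $\R^{3}$ with given algebraic volume. Caldiroli showed that, for volumes in an interval depending on $K$, the infimum is attained by a single $H$-bubble if the radial derivative of $K$ obeys a certain bound. He left open whether this bound is merely technical. We prove that it is superfluous for the existence of a minimizer, but that it cannot be dropped, nor its constant increased, if the minimizer has to be a bubble. We obtain minimizing bubbles for a whole half-line of volumes under weaker, derivative-free conditions. For $K$ of one sign it suffices that $|K(p)p|\le 4-2^{5/3}$, and this constant is optimal. We also treat general capillarity functionals with anisotropy vanishing at infinity, and characterize those whose isoperimetric inequality has an extremal.
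\smallskip

\noindent
\textit{Keywords:} Capillarity functionals, volume constraint, $H$-bubbles, optimal constants.
\smallskip

\noindent
\textit{2020 Mathematics Subject Classification:} 53A10 (49Q05, 49J10)
\end{abstract}

\section{Introduction}

Let $u\colon\S^{2}\to\R^{3}$ be a parametric surface, read on $\R^{2}\cup\{\infty\}$ in stereographic coordinates, and write $Ju:=u_{x}\wedge u_{y}$. Its area and its algebraic volume,
$$
\A(u):=\int_{\R^{2}}|Ju|,\qquad\V(u):=\frac13\int_{\R^{2}}u\cdot Ju,
$$
extend continuously to $\HH:=H^{1}(\S^{2},\R^{3})$, where they satisfy $S|\V(u)|^{2/3}\le\A(u)$ with $S=\sqrt[3]{36\pi}$ (see \cite{Wen}). A \emph{capillarity functional} has the form
$$
\F_{K}(u):=\A(u)+\Q(u),\qquad\Q(u):=\int_{\R^{2}}Q(u)\cdot Ju,
$$
and is determined by $K:=\mathrm{div}\,Q$. We call the field $Q\in C^{1}(\R^{3},\R^{3})$ \emph{admissible} if $\kappa:=\|Q\|_{\infty}<1$, $K$ is bounded and of class $C^{1}$, and at least one of $Q$ and $K$ tends to $0$ at infinity. Our subject is the isovolumetric problem
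\begin{equation}
\label{eq:SKt}
S_{K}(t):=\inf_{u\in M_{t}}\F_{K}(u),\qquad M_{t}:=\{u\in\HH~|~\V(u)=t\}.
\end{equation}
A $(K-\lambda)$-\emph{bubble}, where $\lambda\in\R$, is a nonconstant weak solution $U\in\HH$ of
\begin{equation}
\label{eq:system}
\Delta U=(K(U)-\lambda)\,U_{x}\wedge U_{y}.
\end{equation}
It is a conformal, possibly branched, sphere of class $C^{2,\alpha}$ with prescribed mean curvature. If moreover $U\in M_{t}$ and $\F_{K}(U)=S_{K}(t)$, we call $U$ a \emph{minimizing bubble} of volume $t$.

Problem (\ref{eq:SKt}) was studied by Caldiroli \cite{Ca} for $K\in C^{1}(\R^{3})$ and
$$
Q(p)=Q_{K}(p):=p\int_{0}^{1}K(sp)s^{2}\,ds,
$$
under combinations of the following hypotheses:
\begin{itemize}[leftmargin=28pt]
\item[$(K_{1})$] $k_{0}:=\sup_{p}|K(p)p|<2$;
\item[$(K_{2})$] $K(p)p\to0$ as $|p|\to\infty$;
\item[$(K_{3})$] $k_{1}:=\sup_{p}|(\nabla K(p)\cdot p)p|<2$;
\item[$(K_{4})$] $2^{2/3}(2+k_{0})<(2-k_{0})^{2}$, which under $(K_{1})$ means $k_{0}<0.1518\ldots$
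\end{itemize}
Under $(K_{1})$ the field $Q_{K}$ is admissible, with $\kappa\le k_{0}/2$, and it vanishes at infinity if $(K_{2})$ holds too. Let $t_{+}$ (respectively $-t_{-}$) be the supremum of the volumes of the balls in which $K\le0$ (respectively $K\ge0$) and $K\not\equiv0$, with $\sup\varnothing=0$. The main result of \cite{Ca} gives a minimizing bubble for every nonzero $t\in(t_{-},t_{+})$, assuming either $(K_{2})$--$(K_{3})$, which imply $(K_{1})$, or $(K_{1})$, $(K_{2})$, $(K_{4})$. That paper leaves open whether the result is optimal and whether $(K_{3})$ is only a technical device. Caldiroli and Iacopetti \cite{CI} later constructed saddle-type constrained critical points in a case where minimizers do not exist. As far as we know, the theorems of \cite{Ca} on minimizers have not been improved.

We replace the interval $(t_{-},t_{+})$, which may be bounded, with the set
$$
T_{K}:=\Big\{t\ne0~\Big|~t\int_{B}K\le0\text{ for some ball $B$ of volume }|t|\Big\}.
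$$
Setting $k_{\pm}:=\sup_{p}(\pm K(p)|p|)\ge0$, we also introduce the conditions
\begin{itemize}[leftmargin=28pt]
\item[$(K_{5})$] $|K(p)p-3Q_{K}(p)|\le1$ for every $p\in\R^{3}$;
\item[$(K_{6})$] $\max\{k_{+},k_{-}\}+(2^{2/3}-1)\min\{k_{+},k_{-}\}\le4-2^{5/3}$.
\end{itemize}

\begin{Theorem}
\label{T:main}
Let $K\in C^{1}(\R^{3})$ satisfy $(K_{1})$ and one of $(K_{5})$, $(K_{6})$. If $t\in T_{K}$, or if $S_{K}(t)<S|t|^{2/3}$, then there is a minimizing bubble of volume $t$, and its multiplier satisfies $\lambda t>0$. The set $T_{K}$ contains $(t_{-},t_{+})\setminus\{0\}$ and at least one of the half-lines $(0,\infty)$, $(-\infty,0)$. If $K$ does not change sign, then (\ref{eq:SKt}) has no minimizer for $t\notin T_{K}\cup\{0\}$.
\end{Theorem}

This contains Theorems 1.1 and 1.2 of \cite{Ca}, and $(K_{2})$ is no longer needed. Indeed, an integration by parts gives
\begin{equation}
\label{eq:K3K5}
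|K(p)p-3Q_{K}(p)|=\Big|\int_{0}^{1}(\nabla K(sp)\cdot p)p\,s^{3}\,ds\Big|\le\frac{k_{1}}{2},
\end{equation}
so $(K_{5})$ holds when $k_{1}\le2$. (Estimates of this kind are used in the $H$-bubble problem, see \cite{CM}.) Condition $(K_{6})$ holds whenever $k_{0}\le2^{4/3}-2=0.5198\ldots$, a number which also occurs in the minimax construction of \cite{CI}. For $K$ of one sign, $(K_{6})$ reads $k_{0}\le4-2^{5/3}=0.8251\ldots$\,. The last assertion of the theorem removes the smallness of $|t|$ from the nonexistence result \cite[Theorem 5.1]{Ca}.

One would like to dispense with every hypothesis beyond $(K_{1})$--$(K_{2})$. This is impossible.

\begin{Theorem}
\label{T:sharp}
Let $\varepsilon>0$. There exist a real-analytic radial function $K<0$ satisfying $(K_{1})$--$(K_{2})$, and a nonempty open interval $I\subset(0,\infty)=(0,t_{+})$, such that there is no minimizing bubble of volume $t$ for any $t\in I$. In addition one can prescribe either one of the bounds
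$$
k_{0}<4-2^{5/3}+\varepsilon,\qquad k_{1}<2+\varepsilon.
$$
\end{Theorem}

In view of (\ref{eq:K3K5}), none of the constants $2$ in $(K_{3})$, $1$ in $(K_{5})$, and $4-2^{5/3}$ in $(K_{6})$ can be increased. We do not determine the best bound on $k_{0}$ alone for sign-changing $K$. By the two theorems it lies between $2^{4/3}-2$ and $4-2^{5/3}$.

In the examples of Theorem \ref{T:sharp} the infimum is attained by concentric spheres of different radii joined by segments. The next result shows that such a breakup, together with the escape of one sphere to infinity, is all that can happen for any admissible field.

\begin{Theorem}
\label{T:general}
Let $Q$ be admissible and $t\ne0$.
\begin{itemize}[leftmargin=22pt]
\item[(i)] There are $\lambda\in\R$, finitely many (possibly no) $(K-\lambda)$-bubbles $U^{i}$, and $t_{\infty}\in\R\setminus T_{K}$ such that
$$
t=\textstyle\sum_{i}\V(U^{i})+t_{\infty},\qquad S_{K}(t)=\sum_{i}\F_{K}(U^{i})+S|t_{\infty}|^{2/3}.
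$$
\item[(ii)] Problem (\ref{eq:SKt}) has a Lipschitz minimizer if $(K_{1})$ holds and $\theta t\in T_{K}$ for all $\theta\in(0,1]$. The same is true, without $(K_{1})$ and for every $t$, if $K\in L^{1}(\R^{3})$ and $\int_{\R^{3}}K=0$.
\item[(iii)] If $t\in T_{K}$, a minimizing bubble of volume $t$ exists in each of the following cases: (a) $|t|$ is small enough; (b) $Q$ vanishes at infinity and $|t|$ is large enough; (c) $\|Q\|_{\infty}\le\kappa_{*}$, where $\kappa_{*}>0$ is an absolute constant.
\end{itemize}
\end{Theorem}

Thus $(K_{1})$ alone yields a minimizer for all $t\in(t_{-},t_{+})$ and for all $t$ in a half-line. For the isoperimetric problem, where the volume is free, we obtain a necessary and sufficient condition.

\begin{Theorem}
\label{T:isop}
Let $Q$ be admissible and vanish at infinity. Then
$$
\overline{S}_{K}:=\inf\big\{\F_{K}(u)\V(u)^{-2/3}~\big|~u\in\HH,~\V(u)>0\big\}
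$$
is attained if and only if $K\le0$ in some ball. In this case it is attained by a $(K-\lambda)$-bubble $U$ with $\lambda=\frac23\overline{S}_{K}\V(U)^{-1/3}$.
\end{Theorem}

In \cite[Theorem 1.3]{Ca} existence is proved for $K\le0$ on the whole of $\R^{3}$, under either of the two sets of hypotheses recalled above.

The compactness argument of \cite{Ca} rests on a description of Palais--Smale sequences which requires $(K_{1})$--$(K_{2})$. We work directly with minimizing sequences, combining the concentration-compactness method of Lions \cite{Li} with Steffen's representation of volume functionals by integer-valued functions \cite{St}. Small pieces are ruled out by a quantitative form of Almgren's volume-fixing variations (see \cite{Ma}). Decompositions of a volume into optimal pieces appear in \cite{Ca} and, for sets of finite perimeter in periodic media, in \cite{GN}. The idea of moving volume from one bubble to another by dilations comes from \cite{Ca}, where it is implemented through a concavity property. Here we compare only the two extreme configurations, by means of a pointwise inequality, and this is what produces the optimal constants.

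\section{Preliminaries}

Throughout the paper $Q$ is admissible. We write $|E|$ and $P(E)$ for the measure and the perimeter of $E\subset\R^{3}$, and $B_{r}:=B_{r}(0)$. For functions of bounded variation and sets of finite perimeter we refer to \cite{EG,Ma}. Set
$$
\D(u):=\frac12\int_{\R^{2}}|\nabla u|^{2},\qquad\E(u):=\D(u)+\Q(u),\qquad\sigma_{u}(A):=\int_{u^{-1}(A)}|Ju|\quad(A\subset\R^{3}\text{ Borel}).
$$
The functionals $\F_{K}$ and $\E$ are continuous on $\HH$. One has $|\Q|\le\kappa\A$ and $\A\le\D$, and $\A(u)=\D(u)$ exactly when $u$ is weakly conformal. For $u\in\HH$ and $\varphi\in\HH\cap L^{\infty}$,
\begin{equation}
\label{eq:homotopy}
\Q(u+\varphi)-\Q(u)=\int_{0}^{1}\!\!\int_{\R^{2}}K(u+r\varphi)\,\varphi\cdot J(u+r\varphi)\,dz\,dr,
\end{equation}
and the same formula holds for $\V$ with $1$ in place of $K$. For smooth maps this is Stokes' theorem, and the general case follows by approximation (see \cite{St}, \cite[Section 2]{Ca}).

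By Rivi\`ere's theorem \cite{Ri}, $H^{1}$ solutions of $\Delta U=H(U)U_{x}\wedge U_{y}$ with $H$ bounded are continuous. The classical theory of continuous solutions of systems with quadratic growth \cite{Gi} and Schauder estimates then show that $(K-\lambda)$-bubbles belong to $C^{2,\alpha}(\S^{2},\R^{3})$. They are weakly conformal, because their Hopf differential is holomorphic on $\S^{2}$.

If $N\in BV(\R^{3})$ is integer-valued, then $|N|\le|N|^{3/2}$, and the sharp Sobolev inequality gives
\begin{equation}
\label{eq:sobolev}
S\|N\|_{1}^{2/3}\le S\|N\|_{3/2}\le|DN|(\R^{3}).
\end{equation}
The following lemma is essentially due to Steffen \cite{St}.

\begin{Lemma}
\label{L:winding}
For every $u\in\HH$ there is a unique integer-valued $N_{u}\in BV(\R^{3})$ such that
\begin{equation}
\label{eq:winding}
\int_{\R^{2}}Y(u)\cdot Ju=\int_{\R^{3}}N_{u}\,\mathrm{div}\,Y
\end{equation}
for every bounded $C^{1}$ field $Y$ with bounded divergence. Moreover $\V(u)=\int N_{u}$ and $|DN_{u}|\le\sigma_{u}$. If $u=v$ outside a measurable set $G$, then
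\begin{equation}
\label{eq:local}
S\|N_{u}-N_{v}\|_{1}^{2/3}\le\frac12\int_{G}(|\nabla u|^{2}+|\nabla v|^{2}).
\end{equation}
\end{Lemma}

\Proof
Identity (\ref{eq:winding}) implies uniqueness and $|DN_{u}|\le\sigma_{u}$. Together with (\ref{eq:sobolev}) it implies (\ref{eq:local}), since $Ju=Jv$ a.e.\ outside $G$. If $u$ is Lipschitz, let $N_{u}$ be the degree of a Lipschitz extension of $u$ to the suitably oriented unit ball. Stokes' theorem and the area formula give (\ref{eq:winding}) for all $C^{1}$ fields, including $Y(p)=p/3$. For general $u$, take Lipschitz maps $u^{n}\to u$ in $\HH$ such that the measure of $\{u^{n}\ne u\}\subset\S^{2}$ tends to $0$ (see \cite[Section 6.6]{EG}). By (\ref{eq:local}), $(N_{u^{n}})$ is a Cauchy sequence in $L^{1}$, and its limit has the required properties.
\qed

In particular $\Q(u)=\int N_{u}K$, and $N_{u+p}=N_{u}(\cdot-p)$. By dominated convergence in one of the two expressions for $\Q$,
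\begin{equation}
\label{eq:infinity}
\Q(u+p)\to0\quad\text{as }|p|\to\infty,\quad\text{for every }u\in\HH.
\end{equation}
If $B$ is a ball of volume $|t|$, then $\partial B$ has a conformal parametrization $\omega\in M_{t}$, and
\begin{equation}
\label{eq:ball}
\E(\omega)=\F_{K}(\omega)=S|t|^{2/3}+\mathrm{sgn}(t)\int_{B}K.
\end{equation}

For $u\in\HH$ and integers $j\ge1$ set $E_{j}:=\{N_{u}\ge j\}$ and $E_{-j}:=\{N_{u}\le-j\}$. Then $\V(u)=\sum_{j\ne0}\mathrm{sgn}(j)|E_{j}|$. By the coarea formula, $\sum_{j\ne0}P(E_{j})=|DN_{u}|(\R^{3})\le\A(u)$. Hence
\begin{equation}
\label{eq:levels}
\F_{K}(u)\ge\sum_{j\ne0}\Big(P(E_{j})+\mathrm{sgn}(j)\int_{E_{j}}K\Big),
\end{equation}
with equality only if $\sigma_{u}=|DN_{u}|$. By the divergence theorem, the $j$-th term is at least $(1-\kappa)P(E_{j})$.

\begin{Lemma}
\label{L:positive}
Let $K\ge0$, $t>0$, and $u\in M_{t}$. Then $\F_{K}(u)\ge St^{2/3}$, and equality implies that $K$ vanishes in a ball of volume $t$.
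\end{Lemma}

\Proof
We have $\sum_{j\ge1}|E_{j}|\ge t$. By (\ref{eq:levels}),
$$
\F_{K}(u)\ge\sum_{j\ge1}P(E_{j})+\int_{E_{1}}K\ge S\sum_{j\ge1}|E_{j}|^{2/3}\ge St^{2/3}.
$$
If equality holds throughout, then $|E_{2}|=0$, $E_{1}$ is a ball of volume $t$, and $\int_{E_{1}}K=0$.
\qed

\begin{Lemma}
\label{L:TK}
The set $T_{K}$ contains $(t_{-},t_{+})\setminus\{0\}$ and one of the half-lines $(0,\infty)$, $(-\infty,0)$. If $K\in L^{1}$ and $\int K=0$, then $T_{K}=\R\setminus\{0\}$.
\end{Lemma}

\Proof
For $0<t<t_{+}$ there is a ball of volume $t$ in which $K\le0$, and the case $t_{-}<t<0$ is symmetric. Suppose that $T_{K}$ misses a positive number and a negative one. Then there are radii $r,\rho$ with $K*1_{B_{r}}>0$ and $K*1_{B_{\rho}}<0$ everywhere. So $K*1_{B_{r}}*1_{B_{\rho}}$ is both positive and negative, which is absurd. Finally, if $K\in L^{1}$ has zero integral, then so does the continuous function $K*1_{B_{r}}$, which therefore vanishes somewhere.
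\qed

\section{Isovolumetric problems}

We begin with some basic properties of $S_{K}$. Under $(K_{1})$--$(K_{2})$, versions of the first two lemmas can be found in \cite{Ca}.

\begin{Lemma}
\label{L:basic}
For all $t,\tau\in\R$:
\begin{itemize}[leftmargin=22pt]
\item[(i)] $S_{K}(t)=\inf_{M_{t}}\E$;
\item[(ii)] $(1-\kappa)S|t|^{2/3}\le S_{K}(t)\le S|t|^{2/3}$;
\item[(iii)] given Lipschitz maps $u^{1},u^{2}\colon\S^{2}\to\R^{3}$, there is a Lipschitz map $u$ with $\V(u)=\V(u^{1})+\V(u^{2})$ and $\F_{K}(u)=\F_{K}(u^{1})+\F_{K}(u^{2})$;
\item[(iv)] $S_{K}(t+\tau)\le S_{K}(t)+S_{K}(\tau)$, and $S_{K}$ is continuous.
\end{itemize}
\end{Lemma}

\Proof
(i) Both infima vanish for $t=0$. For $t\ne0$, smooth maps are dense in $M_{t}$: approximate, and then multiply by a scalar. Let $u\in M_{t}$ be smooth and let $g_{\varepsilon}=du\cdot du+\varepsilon g_{\S^{2}}$. The uniformization theorem gives an orientation-preserving conformal diffeomorphism $\phi\colon(\S^{2},g_{\S^{2}})\to(\S^{2},g_{\varepsilon})$. Composition with $\phi$ preserves $\V$ and $\Q$. Moreover $\D(u\circ\phi)$ is at most the area of $g_{\varepsilon}$, which tends to $\A(u)$ as $\varepsilon\to0$. Thus $\inf_{M_{t}}\E\le S_{K}(t)$, and the reverse inequality follows from $\A\le\D$.

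(ii) Use $\F_{K}\ge(1-\kappa)\A$ for the lower bound, and (\ref{eq:infinity})--(\ref{eq:ball}) for the upper bound.

(iii) Take two disjoint closed polar caps. On the $i$-th cap let $u=u^{i}\circ\pi_{i}$, where the Lipschitz map $\pi_{i}$ collapses the boundary to a point and maps the interior diffeomorphically onto the rest of $\S^{2}$, preserving orientation. On the band between the caps let $u$ depend only on the latitude and run along the segment joining the two boundary values. There $Ju=0$.

(iv) Subadditivity follows from (iii) and density. With (ii) it gives $|S_{K}(t)-S_{K}(\tau)|\le S|t-\tau|^{2/3}$.
\qed

\begin{Lemma}
\label{L:EL}
Let $t\ne0$. The minimizers of $\E$ in $M_{t}$ are exactly the minimizing bubbles of volume $t$. The multiplier $\lambda$ of such a bubble satisfies
\begin{equation}
\label{eq:superdiff}
S_{K}(t+\tau)\le S_{K}(t)+\lambda\tau+o(\tau)\quad\text{as }\tau\to0.
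\end{equation}
If $(K_{1})$ holds, then $\lambda t>0$.
\end{Lemma}

\Proof
A minimizing bubble is weakly conformal, so it minimizes $\E$. Conversely, let $U$ minimize $\E$ in $M_{t}$. Then $\F_{K}(U)=S_{K}(t)$ by Lemma \ref{L:basic} (i). Since $JU\not\equiv0$, there is a smooth $\psi$ with $\int\psi\cdot JU=1$. For $\varphi\in\HH\cap L^{\infty}$, both $\E$ and $\V$ are of class $C^{1}$ on $U+\R\varphi+\R\psi$, by (\ref{eq:homotopy}). The Lagrange multiplier rule gives
$$
\int_{\R^{2}}\big(\nabla U\cdot\nabla\varphi+(K(U)-\lambda)\varphi\cdot JU\big)=0,\qquad\lambda:=\frac{d}{ds}\E(U+s\psi)\Big|_{s=0},
$$
which is (\ref{eq:system}). The competitors $U+s\psi$ give (\ref{eq:superdiff}). Under $(K_{1})$, the choice $\varphi=U$ yields $3\lambda t\ge(2-k_{0})\D(U)>0$.
\qed

\begin{Definition}
A volume $t\ne0$ is \emph{elementary} if there is a minimizing bubble of volume $t$, or if $S_{K}(t)=S|t|^{2/3}$. A \emph{splitting} of $t$ of length $m\ge1$ is a list $(t_{1},\dots,t_{m})$ of nonzero numbers with $\sum_{i}t_{i}=t$ and $\sum_{i}S_{K}(t_{i})=S_{K}(t)$.
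\end{Definition}

By subadditivity, any two entries of a splitting satisfy
\begin{equation}
\label{eq:pair}
S_{K}(t_{i}+t_{j})=S_{K}(t_{i})+S_{K}(t_{j})\qquad(i\ne j).
\end{equation}
Notice also that \emph{every elementary $t\in T_{K}$ is the volume of a minimizing bubble}. Indeed, if $S_{K}(t)=S|t|^{2/3}$, then by (\ref{eq:ball}) a round sphere minimizes $\E$ in $M_{t}$.

\begin{Lemma}
\label{L:alternative}
Every $t\ne0$ is elementary or has a splitting of length two.
\end{Lemma}

\Proof
Let $(u^{n})\subset M_{t}$ satisfy $\E(u^{n})\to S_{K}(t)$. Throughout the proof we pass to subsequences without notice. We have $\D(u^{n})\to d\in(0,\infty)$. Let $\mu_{n}:=\frac12|\nabla u^{n}|^{2}dz$, and denote discs in $\R^{2}$ by $D_{r}(z)$. After translating and dilating the variable, we may assume that
$$
\mu_{n}(D_{1}(0))=\max_{z}\mu_{n}(D_{1}(z))=\tfrac12\D(u^{n}).
$$
Then $\mu_{n}$ converges weakly on $\S^{2}$ to a measure $\mu$ of mass $d$ which is not concentrated at a single point.
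\smallskip

\emph{Case 1: $\mu$ has an atom.} Its mass is some $d'\in(0,d)$, and after a rotation of $\S^{2}$ it lies at $z=0$. Choose $r_{n}\to0$ so slowly that $\mu_{n}(D_{r_{n}}(0))$ and $\mu_{n}(D_{2r_{n}}(0))$ both tend to $d'$. Let $c_{n}$ be the mean of $u^{n}$ on $A_{n}:=D_{2r_{n}}(0)\setminus D_{r_{n}}(0)$. Let $\chi_{n}$ be a cut-off function equal to $1$ in $D_{r_{n}}(0)$ and to $0$ outside $D_{2r_{n}}(0)$, with $|\nabla\chi_{n}|\le2/r_{n}$. Put
$$
v^{n}:=c_{n}+\chi_{n}(u^{n}-c_{n}),\qquad w^{n}:=c_{n}+(1-\chi_{n})(u^{n}-c_{n}).
$$
By the Poincar\'e inequality, the Dirichlet integrals of $u^{n},v^{n},w^{n}$ over $A_{n}$ tend to $0$. On each component of the complement of $A_{n}$, one of $v^{n},w^{n}$ equals $u^{n}$ and the other is constant. Hence $\D(v^{n})\to d'$, $\D(w^{n})\to d-d'$, and $\E(v^{n})+\E(w^{n})\to S_{K}(t)$.

By (\ref{eq:winding}), the total variation of $N_{u^{n}}-N_{v^{n}}-N_{w^{n}}$ tends to $0$, and by (\ref{eq:sobolev}) so does its $L^{1}$ norm. Thus $\V(v^{n})\to t_{1}$ and $\V(w^{n})\to t_{2}$ with $t_{1}+t_{2}=t$. Lemma \ref{L:basic} (iv) now forces $\E(v^{n})\to S_{K}(t_{1})$ and $\E(w^{n})\to S_{K}(t_{2})$. Both limits are positive because $\E\ge(1-\kappa)\D$. So $t_{1},t_{2}\ne0$, and $(t_{1},t_{2})$ is a splitting.
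\smallskip

\emph{Case 2: $\mu$ has no atoms.} Let $p_{n}$ be the mean of $u^{n}$ on $\S^{2}$. Then $v^{n}:=u^{n}-p_{n}$ converges to some $U$, weakly in $\HH$ and strongly in $L^{2}(\S^{2})$. We claim that $N_{v^{n}}\to N_{U}$ in $L^{1}$.

Given $\varepsilon>0$, take closed geodesic discs $G_{1},\dots,G_{l}$ with $\mu(G_{j})\le\varepsilon$, whose interiors cover $\S^{2}$ and whose overlap is bounded by an absolute constant. Let $(\phi_{j})$ be a subordinate smooth partition of unity, and set
$$
v^{n,j}:=U+(\phi_{1}+\dots+\phi_{j})(v^{n}-U)\qquad(0\le j\le l).
$$
Then $v^{n,0}=U$, $v^{n,l}=v^{n}$, and $v^{n,j}=v^{n,j-1}$ outside $G_{j}$. We have $\frac12\int_{G_{j}}|\nabla U|^{2}\le\limsup_{n}\mu_{n}(G_{j})\le\mu(G_{j})$. Since $v^{n}\to U$ in $L^{2}(\S^{2})$, it follows that
$$
\limsup_{n\to\infty}\int_{G_{j}}(|\nabla v^{n,j}|^{2}+|\nabla v^{n,j-1}|^{2})\le C\mu(G_{j})
$$
with $C$ absolute. Applying (\ref{eq:local}) for each $j$ and summing, we get
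$$
\limsup_{n\to\infty}\|N_{v^{n}}-N_{U}\|_{1}\le C\sum_{j}\mu(G_{j})^{3/2}\le Cd\sqrt{\varepsilon}.
$$
This proves the claim. Consequently $\V(U)=t$ and, as $K$ is bounded, $\Q(u^{n})=\Q(U+p_{n})+o(1)$. Therefore $S_{K}(t)\ge\D(U)+\Q(U+p_{n})+o(1)$. If $p_{n}\to p\in\R^{3}$, then $U+p$ minimizes $\E$ in $M_{t}$. If $|p_{n}|\to\infty$, then (\ref{eq:infinity}) gives $S_{K}(t)\ge\D(U)\ge S|t|^{2/3}$. In both cases $t$ is elementary.
\qed

The next lemma limits the possibility that a small piece separates from a large one.

\begin{Lemma}
\label{L:unbalanced}
For every $\bar\kappa\in(0,1)$ there is $\gamma\in(0,1)$, depending only on $\bar\kappa$, with the following property. If $\kappa\le\bar\kappa$, $0<|\tau|\le\gamma|t|$, and $S_{K}(t+\tau)=S_{K}(t)+S_{K}(\tau)$, then
$$
\|K\|_{\infty}|\tau|^{1/3}\ge\gamma\qquad\text{and}\qquad\sup\big\{|Q(p)|~\big|~|p|\ge\gamma|t|^{1/3}\big\}\ge\gamma.
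$$
\end{Lemma}

\Proof
All constants below are positive and depend only on $\bar\kappa$. Let $\ell:=|t|^{1/3}$, and let $u\in M_{t}$ be smooth with $\F_{K}(u)\le2S\ell^{2}$, so that $\A(u)\le C\ell^{2}$. Let $0<\rho\le\delta\ell$, where $\delta$ is a small constant to be chosen. Fix a radial mollifier $\zeta\in C^{\infty}_{c}(B_{\rho})$ with $0\le\zeta\le C\rho^{-3}$ and $|\nabla\zeta|\le C\rho^{-4}$, and set $\bar N:=\zeta*N_{u}\in C^{\infty}_{c}(\R^{3})$.
\smallskip

\emph{Step 1.} We find a point $p_{0}$ such that, with $\sigma_{0}:=\sigma_{u}(B_{\rho}(p_{0}))$,
\begin{equation}
\label{eq:p0}
|p_{0}|\ge3\delta\ell,\qquad\sigma_{0}\le C\rho^{2},\qquad\sigma_{0}<C\rho^{3}|\nabla\bar N(p_{0})|.
\end{equation}
By H\"older's inequality and (\ref{eq:sobolev}), $\ell^{3}\le\|N_{u}\|_{1}\le C\ell^{2}|\{N_{u}\ne0\}|^{1/3}$. Also $\|\bar N-N_{u}\|_{1}\le\rho\A(u)\le C\delta\ell^{3}$. As $N_{u}$ is integer-valued, we obtain $|\{|\bar N|>1/2\}|\ge c\ell^{3}$ for all small $\delta$.

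For $L>0$ let $Z:=\{p~|~\sigma_{u}(B_{\rho}(p))>L\rho^{2}\}$. A maximal disjoint family of balls $B_{\rho}(p_{i})$ with $p_{i}\in Z$ has at most $C\ell^{2}/(L\rho^{2})$ members. Let $W$ be the union of the closures of the balls $B_{2\rho}(p_{i})$ and of $B_{3\delta\ell}$. Then $Z\subset W$ and ${\mathcal H}^{2}(\partial W)\le C(L^{-1}+\delta^{2})\ell^{2}$.

For $0<\theta<1/2$, the bounded set $\{|\bar N|>\theta\}\cup W$ has volume at least $c\ell^{3}$, and its boundary lies in $\partial W\cup(\{|\bar N|=\theta\}\setminus W)$. If we fix $L$ large and $\delta$ small, the isoperimetric inequality gives ${\mathcal H}^{2}(\{|\bar N|=\theta\}\setminus W)\ge c\ell^{2}$. By the coarea formula and Fubini's theorem,
$$
\int_{\R^{3}\setminus W}|\nabla\bar N|\ge c\ell^{2},\qquad\int_{\R^{3}}\sigma_{u}(B_{\rho}(p))\,dp=|B_{\rho}|\A(u)\le C\rho^{3}\ell^{2}.
$$
So the last inequality in (\ref{eq:p0}) holds at some $p_{0}\notin W$. The first two hold at every point outside $W$.
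\smallskip

\emph{Step 2.} For $e\in\R^{3}$ let $\varphi:=\zeta(u-p_{0})e$. The vectors $\varphi,\varphi_{x},\varphi_{y}$ are parallel, so $\varphi\cdot J(u+r\varphi)=\varphi\cdot Ju$. By (\ref{eq:homotopy}) and (\ref{eq:winding}),
$$
\V(u+\varphi)-t=\int_{\R^{2}}\varphi\cdot Ju=-e\cdot\nabla\bar N(p_{0}).
$$
Choose $e$ parallel to $\nabla\bar N(p_{0})$ so that this number equals $\tau$. By (\ref{eq:p0}), $|e|\sigma_{0}\le C\rho^{3}|\tau|$, and hence $\|\varphi\|_{\infty}\sigma_{0}\le C|\tau|$. From $J(u+\varphi)-Ju=e\wedge(Ju\wedge\nabla\zeta(u-p_{0}))$ we get
$$
\int_{\R^{2}}|J(u+\varphi)-Ju|\le C|e|\rho^{-4}\sigma_{0}\le C|\tau|/\rho.
$$

We estimate $|\Q(u+\varphi)-\Q(u)|$ in two ways. By (\ref{eq:homotopy}) it is at most $C\|K\|_{\infty}|\tau|$. It is also at most
$$
C|\tau|/\rho+\int_{\R^{2}}|Q(u+\varphi)-Q(u)|\,|Ju|.
$$
If $\|\varphi\|_{\infty}>\rho$, the last integral is at most $2\sigma_{0}\le C|\tau|/\rho$. Otherwise $u$ and $u+\varphi$ lie in $B_{2\rho}(p_{0})$ wherever $\varphi\ne0$. The integral is then at most $2\eta\sigma_{0}\le C\eta\rho^{2}$, where $\eta:=\sup_{|p|\ge\delta\ell}|Q(p)|$. Taking the infimum over $u$, we conclude that
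$$
S_{K}(t+\tau)\le S_{K}(t)+C_{0}|\tau|/\rho+C_{0}\min\{\|K\|_{\infty}|\tau|,\eta\rho^{2}\}\qquad(0<\rho\le\delta\ell).
$$

\emph{Step 3.} By assumption, $S_{K}(t+\tau)-S_{K}(t)\ge c_{0}|\tau|^{2/3}$ with $c_{0}=(1-\bar\kappa)S$. The choice $\rho=2C_{0}c_{0}^{-1}|\tau|^{1/3}$ is allowed if $\gamma$ is small, and it gives $\|K\|_{\infty}|\tau|^{1/3}\ge c$ and $\eta\ge c$. It remains to require $\gamma\le\min\{c,\delta\}$.
\qed

\begin{Lemma}
\label{L:finite}
Every $t\ne0$ has a splitting whose entries are all elementary.
\end{Lemma}

\Proof
Let $(t_{1},\dots,t_{m})$ be a splitting of $t$, with $|t_{1}|=\max_{i}|t_{i}|$. By Lemma \ref{L:basic} (ii),
\begin{equation}
\label{eq:sum}
(1-\kappa)\textstyle\sum_{i}|t_{i}|^{2/3}\le|t|^{2/3}.
\end{equation}
Since $|t|\le|t_{1}|^{1/3}\sum_{i}|t_{i}|^{2/3}$, we get $|t_{1}|\ge(1-\kappa)^{3}|t|$. By (\ref{eq:pair}) and Lemma \ref{L:unbalanced}, every other entry satisfies $|t_{i}|>\gamma|t_{1}|$ or $\|K\|_{\infty}|t_{i}|^{1/3}\ge\gamma$. So (\ref{eq:sum}) bounds $m$ in terms of $t$ and $Q$ only. In a splitting of maximal length no entry can be split further, and Lemma \ref{L:alternative} applies.
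\qed

\begin{Lemma}
\label{L:limits}
One has $|t|^{-2/3}S_{K}(t)\to S$ as $t\to0$. If $Q$ vanishes at infinity, the same holds as $|t|\to\infty$.
\end{Lemma}

\Proof
Only the lower bound is in question, and it suffices to consider $u\in M_{t}$ with $\A(u)\le C|t|^{2/3}$, where $C$ depends only on $\kappa$. By (\ref{eq:sobolev}), $|\Q(u)|\le\|K\|_{\infty}\|N_{u}\|_{1}\le C\|K\|_{\infty}|t|$. This settles the case $t\to0$.

Now let $Q$ vanish at infinity and fix $\varepsilon\in(0,1/2)$. Write $Q$ as the sum of a compactly supported $C^{1}$ field and a field bounded by $\varepsilon$. For sets of finite measure this gives $|\int_{E}K|\le C_{\varepsilon}+\varepsilon P(E)$. Hence there is $v=v(\varepsilon)$ such that $|\int_{E}K|\le2\varepsilon P(E)$ whenever $|E|\ge v$. The level sets $E_{j}$ of $N_{u}$ with $|E_{j}|<v$ have total measure at most $v^{1/3}\sum_{j}|E_{j}|^{2/3}\le Cv^{1/3}|t|^{2/3}$. Dropping them from (\ref{eq:levels}), we obtain for large $|t|$
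$$
\F_{K}(u)\ge(1-2\varepsilon)S\big(|t|-Cv^{1/3}|t|^{2/3}\big)^{2/3}.
$$
Let $|t|\to\infty$ and then $\varepsilon\to0$.
\qed

\noindent
\emph{Proof of Theorem \ref{T:general}.}
(i) Take a splitting with elementary entries. At most one of them satisfies $S_{K}(t_{i})=S|t_{i}|^{2/3}$, because two such entries would contradict (\ref{eq:pair}) and Lemma \ref{L:basic} (ii). So all entries but at most one are volumes of minimizing bubbles $U^{i}$. Let $t_{\infty}$ be the exceptional entry, or $0$ if there is none. Then $t_{\infty}\notin T_{K}$, by the observation following (\ref{eq:pair}). If $\lambda_{i},\lambda_{j}$ are the multipliers of $U^{i},U^{j}$, then (\ref{eq:superdiff}) and (\ref{eq:pair}) give
$$
S_{K}(t_{i}+t_{j})\le S_{K}(t_{i}+\tau)+S_{K}(t_{j}-\tau)\le S_{K}(t_{i}+t_{j})+(\lambda_{i}-\lambda_{j})\tau+o(\tau).
$$
Hence $\lambda_{i}=\lambda_{j}$.

(ii) By Lemma \ref{L:basic} (iii) it is enough to show that $t_{\infty}=0$. If $K\in L^{1}$ and $\int K=0$, this follows from Lemma \ref{L:TK}. Assume now $(K_{1})$. By Lemma \ref{L:winding} we may take $Q=Q_{K}$. For $u\in\HH$ and $s>0$ we then have $\F_{K}(su)=\int_{\R^{2}}f(s)\,dz$, where at each point $z$
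\begin{equation}
\label{eq:f}
f(s):=s^{2}\big(|Ju|+Q_{K}(su)\cdot Ju\big)=\int_{0}^{s}r\big(2|Ju|+K(ru)\,ru\cdot Ju\big)\,dr.
\end{equation}
The last integrand is nonnegative. Hence
\begin{equation}
\label{eq:monotone}
S_{K}(\theta\tau)\le S_{K}(\tau)\qquad(\tau\in\R,~0<\theta\le1).
\end{equation}
It follows that \emph{under $(K_{1})$ all entries of a splitting of $t$ have the sign of $t$}. Otherwise, the sum $t'$ of the entries with the sign of $t$ would satisfy $|t'|>|t|$ and, by subadditivity, $S_{K}(t')<S_{K}(t)$. Thus $t_{\infty}=\theta t$ with $0\le\theta\le1$. Since $t_{\infty}\notin T_{K}$, we get $\theta=0$.

(iii) By Lemma \ref{L:alternative} it suffices to exclude a splitting $(t_{1},t_{2})$, say with $|t_{2}|\le|t_{1}|$. By (\ref{eq:sum}), $|t|/2\le|t_{1}|\le(1-\kappa)^{-3/2}|t|$. Let $\gamma$ be given by Lemma \ref{L:unbalanced}. In case (c) we use $\bar\kappa=1/2$ and define $\kappa_{*}:=\gamma/6$.

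In each of the three cases one of the conclusions of Lemma \ref{L:unbalanced} fails for the pair $(t_{1},t_{2})$. Therefore $x:=|t_{2}/t_{1}|\in(\gamma,1]$. By Lemma \ref{L:limits} in cases (a) and (b), and by Lemma \ref{L:basic} (ii) in case (c), we then have $S_{K}(t_{i})\ge(1-\gamma/6)S|t_{i}|^{2/3}$ for $i=1,2$. As $S_{K}(t)\le S|t|^{2/3}$, we obtain
$$
1+x-\frac{\gamma}{3}\le\Big(1-\frac{\gamma}{6}\Big)(1+x^{2/3})\le(1+x)^{2/3}\le1+\frac{2x}{3}.
$$
This gives $x\le\gamma$, a contradiction.
\qed

Conditions $(K_{5})$ and $(K_{6})$ enter only through the following estimate on dilations.

\begin{Lemma}
\label{L:dilation}
Assume $(K_{1})$ and one of $(K_{5})$, $(K_{6})$. There is a function $h\colon(0,\infty)\to(0,\infty)$ such that, for all $x>0$ and $u\in\HH$,
$$
\F_{K}\big(\sqrt[3]{1+x}\,u\big)\le(1+h(x))\F_{K}(u),\qquad h(x)h(1/x)\le1,\qquad1+h(x)>(1+x)^{2/3}.
$$
\end{Lemma}

\Proof
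Let $f$ be as in (\ref{eq:f}). Under $(K_{5})$,
$$
sf'(s)-3f(s)=s^{2}\big((K(su)su-3Q_{K}(su))\cdot Ju-|Ju|\big)\le0.
$$
So $f(s)\le s^{3}f(1)$ for $s\ge1$, and we can take $h(x)=x$.

Assume $(K_{6})$ and set $\beta:=2^{2/3}-1\in(0,1)$, so that $4-2^{5/3}=2(1-\beta)$. At a given point $z$, let $(k',k'')=(k_{-},k_{+})$ if $u\cdot Ju\ge0$, and $(k',k'')=(k_{+},k_{-})$ otherwise. Then
$$
-k'|Ju|\le K(ru)\,ru\cdot Ju\le k''|Ju|\qquad\text{for all }r>0.
$$
By (\ref{eq:f}), for $s\ge1$,
$$
f(1)\ge\Big(1-\frac{k'}{2}\Big)|Ju|,\qquad f(s)-f(1)\le(s^{2}-1)\Big(1+\frac{k''}{2}\Big)|Ju|.
$$
Condition $(K_{6})$ implies $k'+\beta k''\le2(1-\beta)$, that is, $\beta(1+k''/2)\le1-k'/2$. Hence $f(s)-f(1)\le\beta^{-1}(s^{2}-1)f(1)$. The first and third inequalities of the lemma therefore hold with
$$
h(x):=\beta^{-1}\big((1+x)^{2/3}-1\big).
$$
With $s=\sqrt[3]{1+x}$ one computes
$$
\frac{xh'(x)}{h(x)}=\frac23\Big(1+\frac{1}{s^{2}+s}\Big),
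$$
which is decreasing in $x$. Thus $y\mapsto\log h(e^{y})$ is concave, and $h(x)h(1/x)\le h(1)^{2}=1$.
\qed

\noindent
\emph{Proof of Theorem \ref{T:main}.}
We show that every $t\ne0$ is elementary. Among the splittings of $t$ with elementary entries, which exist by Lemma \ref{L:finite}, choose one of minimal length $m$. Suppose that $m\ge2$. All entries have the same sign, so $x:=t_{2}/t_{1}>0$. Put $e_{i}:=S_{K}(t_{i})>0$. Since $h(x)h(1/x)\le1$, we have $h(x)e_{1}\le e_{2}$ or $h(1/x)e_{2}\le e_{1}$. By symmetry assume the former. Then (\ref{eq:pair}) gives
$$
(1+x)^{2/3}e_{1}<(1+h(x))e_{1}\le S_{K}(t_{1}+t_{2})\le(1+x)^{2/3}S|t_{1}|^{2/3}.
$$
In particular $e_{1}<S|t_{1}|^{2/3}$. As $t_{1}$ is elementary, it is the volume of a minimizing bubble $U$. The map $V:=\sqrt[3]{1+x}\,U\in M_{t_{1}+t_{2}}$ is weakly conformal, so
$$
\E(V)=\F_{K}(V)\le(1+h(x))e_{1}\le S_{K}(t_{1}+t_{2}).
$$
By Lemma \ref{L:EL}, $t_{1}+t_{2}$ is elementary. The splitting $(t_{1}+t_{2},t_{3},\dots,t_{m})$ then contradicts the minimality of $m$.

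Hence $t$ is elementary, and a minimizing bubble exists if $t\in T_{K}$ or $S_{K}(t)<S|t|^{2/3}$. The sign of $\lambda$ is given by Lemma \ref{L:EL}, and the inclusions for $T_{K}$ by Lemma \ref{L:TK}.

Finally, let $K\ge0$ and $t\notin T_{K}\cup\{0\}$. Then $t>0$, and Lemma \ref{L:positive} gives $\F_{K}>St^{2/3}\ge S_{K}(t)$ on $M_{t}$. The case $K\le0$ follows by reversing the orientation, which changes $(K,t)$ into $(-K,-t)$.
\qed

\section{The isoperimetric problem}

\noindent
\emph{Proof of Theorem \ref{T:isop}.}
We have $\overline{S}_{K}=\inf_{t>0}t^{-2/3}S_{K}(t)\in(0,S]$. If $K\ge0$, Lemma \ref{L:positive} shows that $\overline{S}_{K}=S$, and that this value can be attained only if $K$ vanishes in a ball. Conversely, by (\ref{eq:ball}) the boundary of such a ball is a minimizing bubble which attains $\overline{S}_{K}$.

Now let $K$ be negative somewhere. Then $K\le0$ in some ball, and $\overline{S}_{K}<S$ by (\ref{eq:ball}). By continuity and Lemma \ref{L:limits}, there is $t>0$ with $S_{K}(t)=\overline{S}_{K}t^{2/3}$. Let $t=t_{1}+t_{2}$ with $t_{1}\ge t_{2}$, both nonzero. If $t_{2}>0$, then
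$$
S_{K}(t_{1})+S_{K}(t_{2})\ge\overline{S}_{K}\big(t_{1}^{2/3}+t_{2}^{2/3}\big)>S_{K}(t).
$$
If $t_{2}<0$, then $t_{1}>t$, and already $S_{K}(t_{1})\ge\overline{S}_{K}t_{1}^{2/3}>S_{K}(t)$. So $t$ has no splitting of length two. Since $S_{K}(t)<St^{2/3}$, Lemma \ref{L:alternative} provides a minimizing bubble of volume $t$, and it attains $\overline{S}_{K}$.

In both cases, if $t$ is the volume of the bubble, (\ref{eq:superdiff}) gives $\overline{S}_{K}(t+\tau)^{2/3}\le\overline{S}_{K}t^{2/3}+\lambda\tau+o(\tau)$. Hence $\lambda=\frac23\overline{S}_{K}t^{-1/3}$.
\qed

\section{Nonexistence of minimizing bubbles}

\noindent
\emph{Proof of Theorem \ref{T:sharp}.}
We construct $K$ so that two concentric spheres of different radii do better than any single sphere centered at the origin, counted with any multiplicity. We then show that a minimizing bubble would have to be such a sphere.
\smallskip

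\emph{Step 1: the function $K$.} Choose $k\in(0,2)$ and $\delta>0$ such that
\begin{equation}
\label{eq:choice}
\int_{1}^{2^{1/3}}(2r-kr^{1-\delta})\,dr>1-\frac{k}{2}.
\end{equation}
This can be done in two ways. As $\delta\to\infty$ the left-hand side tends to $2^{2/3}-1$, so any $k\in(4-2^{5/3},2)$ works for large $\delta$. For $k=2$ the inequality holds for every $\delta>0$, so any $\delta>0$ works for $k$ close to $2$. For $m\in\N$ set
$$
K_{m}(p):=-k\Big(|p|^{2}+\frac1m\Big)^{-1/2}\big(1+|p|^{2m}\big)^{-\delta/(2m)}.
$$
This function is real-analytic and negative. As a function of $r=|p|>0$ it satisfies
$$
r|K_{m}|\le k\min\{1,r^{-\delta}\},\qquad0<rK_{m}'\le(1+\delta)|K_{m}|.
$$
So $(K_{1})$ and $(K_{2})$ hold, with $k_{0}\le k$ and $k_{1}\le k(1+\delta)$. The two ways of satisfying (\ref{eq:choice}) give the two bounds in the statement.

The outward oriented sphere $\partial B_{r}$ has energy $4\pi g_{m}(r)$, where
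$$
g_{m}(r):=\int_{0}^{r}\big(2\rho+K_{m}(\rho)\rho^{2}\big)\,d\rho\ge\Big(1-\frac k2\Big)r^{2}.
$$
As $m\to\infty$, $g_{m}$ converges pointwise to $g_{\infty}(r):=\int_{0}^{r}(2\rho-k\rho\min\{1,\rho^{-\delta}\})\,d\rho$. For $0<x<1$ put $R:=\sqrt[3]{1+x^{3}}$ and consider the inequalities
\begin{equation}
\label{eq:better}
g(1)+g(x)<g(R),\qquad g(1)+g(x)<\Big(1-\frac k2\Big)2^{1/3}R^{2}.
\end{equation}
Take first $g=g_{\infty}$. The first inequality holds for $x$ close to $1$, by (\ref{eq:choice}). The second reads $1+x^{2}<2^{1/3}(1+x^{3})^{2/3}$, which is true because $x\ne1$. Fix such an $x$, and then $m$ so large that (\ref{eq:better}) holds for $g:=g_{m}$. By continuity it holds for all $x$ in an open interval. Let $K:=K_{m}$, and let $I$ be the corresponding interval of volumes $t=|B_{R}|$. By subadditivity,
\begin{equation}
\label{eq:upper}
S_{K}(t)\le4\pi\big(g(1)+g(x)\big)\qquad(t\in I).
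\end{equation}

\emph{Step 2: the shape of a minimizing bubble.} Suppose that $U$ is a minimizing bubble of volume $t\in I$. Let $E_{j}$ be the level sets of $N_{U}$, and for $j\ge1$ define $r_{j}\ge0$ by $|B_{r_{j}}|=|E_{j}|$. Since $K$ is strictly increasing in $|p|$, the isoperimetric inequality gives $P(E_{j})+\int_{E_{j}}K\ge4\pi g(r_{j})$, with equality only if $E_{j}=B_{r_{j}}$ up to a null set. By (\ref{eq:levels}), Lemma \ref{L:basic} (iv), and (\ref{eq:monotone}),
$$
S_{K}(t)=\F_{K}(U)\ge\sum_{j\ge1}4\pi g(r_{j})\ge\sum_{j\ge1}S_{K}(|E_{j}|)\ge S_{K}\Big(\sum_{j\ge1}|E_{j}|\Big)\ge S_{K}(t).
$$
So equality holds throughout. Hence $|E_{j}|=0$ for $j<0$, $E_{j}=B_{r_{j}}$ for $j\ge1$, and $\sigma_{U}=|DN_{U}|$.

Thus $\sigma_{U}$ is the sum of the area measures of the spheres $\partial B_{r_{j}}$. On the set where $|U|$ differs from all the $r_{j}$ we therefore have $JU=0$ a.e., and so $\nabla U=0$ a.e.\ by conformality. On each of the countably many sets $\{|U|=r_{j}\}$ we have $\nabla|U|=0$ a.e. It follows that $|U|$ is a constant $r$, and that all nonzero $r_{j}$ equal $r$. If $\nu\ge1$ is their number, then
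$$
\nu r^{3}=R^{3}\qquad\text{and}\qquad S_{K}(t)=4\pi\nu g(r).
$$
If $\nu=1$, then $S_{K}(t)=4\pi g(R)$. If $\nu\ge2$, then
$$
S_{K}(t)\ge4\pi\Big(1-\frac k2\Big)\nu^{1/3}R^{2}\ge4\pi\Big(1-\frac k2\Big)2^{1/3}R^{2}.
$$
Both alternatives contradict (\ref{eq:better}) and (\ref{eq:upper}).
\qed

\end{document}
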